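\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pn}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ini}{\mathsf{i}}
\newcommand{\fin}{\mathsf{f}}
\newcommand{\m}{\bm{m}}
\newcommand{\uu}{\bm{u}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\zero}{\bm{0}}
\newcommand{\reach}{\to^{*}}
\newcommand{\breach}[1]{\to^{*}_{#1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The complexity of soundness in workflow nets:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

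\begin{abstract}
A workflow net is sound if each of its partial executions can be
completed. Blondin, Mazowiecki and Offtermatt showed that classical and
structural soundness are EXPSPACE-complete, and that generalised soundness
is PSPACE-complete. We give a short proof of all three results. The upper
bounds follow from two pigeonhole arguments, and the EXPSPACE lower bound
from iterating a gadget with five rules. We assume only Savitch's theorem
and the hardness of the two standard problems from which we reduce.
\end{abstract}

\section{Introduction}

\emph{Workflow nets}~\cite{Aal97} describe business processes as Petri nets
with an initial place $\ini$ and a final place $\fin$. Tokens in $\ini$ are
cases waiting to be handled, and tokens in $\fin$ are completed cases. A net
is \emph{$k$-sound} if every execution that starts with $k$ tokens in $\ini$
can be continued until only $k$ tokens in $\fin$ remain. Several correctness
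notions derive from this one (see the survey~\cite{survey}). Blondin,
Mazowiecki and Offtermatt determined the complexity of the main ones.

\begin{theorem}[\cite{BMO22}]\label{thm:main}
Classical soundness, $k$-soundness and structural soundness are
EXPSPACE-complete. Generalised soundness is PSPACE-complete.
\end{theorem}

Later work on relaxations~\cite{BMO22b} and on resets~\cite{BFHMO24} refers
to~\cite{BMO22} for this theorem, and we know of no other proof. We give a
simpler one.

\paragraph{Classical soundness.}
This is $1$-soundness together with the absence of dead transitions. The
upper bound of~\cite{BMO22} passes through the short-circuit net and calls
EXPSPACE algorithms for boundedness, coverability~\cite{Rac78} and
cyclicity~\cite{BF97}. We observe that Rackoff's bound on the length of
covering runs is enough. In a sound net, every reachable marking covers the
final marking, so it does so by a short run. That run must end
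\emph{exactly} in the final marking, and hence the marking it started from
is small. One can therefore search the state space directly. (Bounds on
covering runs are also used in~\cite{BFHMO24}, where they are Ackermannian.)

The lower bound of~\cite{BMO22} combines three results of Mayr and
Meyer~\cite{MM82} on reversible nets: the hardness of reachability, a doubly
exponential bound on runs, and a counting gadget. Two copies of the gadget
create and remove a budget of tokens, and a case analysis shows that the
parts do not interfere. We assume none of these results and reduce directly
from counter machines. Repeated squaring with a shared subroutine is the idea
of Lipton~\cite{Lip76}, made reversible in~\cite{CLM76,MM82}. We organise it
around one substitution lemma, after which the only gadget left to check has
a path as its reachability graph.

\paragraph{Generalised and structural soundness.}
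These ask for $k$-soundness for all $k \ge 1$ and for some $k \ge 1$,
respectively. They were shown decidable in~\cite{HSV04} and~\cite{TM05}. The
PSPACE algorithm of~\cite{BMO22} bounds the least unsound number, and then
the markings of $\mathbb{Z}$-bounded nets, using integer programming and two
applications of the Steinitz lemma. We return to the plan of van Hee,
Sidorova and Voorhoeve~\cite{HSV04} (see also~\cite{HOSV07}), which is to
test finitely many generators of the solutions of the state equation. The
generators are small, and the same generators bound the runs that have to be
searched. Thus the Steinitz lemma and $\mathbb{Z}$-boundedness are not
needed. For structural soundness we follow the argument of~\cite{BMO22},
which takes a few lines in this setting. The two remaining hardness
reductions were already short, and we keep them with small changes.

\paragraph{Contribution and organisation.}
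We prove all of Theorem~\ref{thm:main}, including the two classical lemmas
on which the upper bounds rest. Section~\ref{sec:prelim} fixes notation and
Section~\ref{sec:classical} treats classical soundness.
Section~\ref{sec:equation} studies the state equation, which is applied to
generalised soundness in Section~\ref{sec:generalised} and to structural
soundness in Section~\ref{sec:structural}. Section~\ref{sec:numbers} recovers
the description of the sound numbers given in~\cite{BMO22}.

\section{Preliminaries}\label{sec:prelim}

We write $[a..b]$ for $\{a, \ldots, b\}$ and $\norm{\cdot}$ for the maximum
norm. Vectors are compared componentwise. Numbers in the input are written in
binary, and reductions are polynomial-time many-one.

\subsection{Petri nets}

A \emph{Petri net} has a finite set $P$ of \emph{places} and a finite set $T$
of \emph{transitions}. A \emph{marking} is a vector in $\N^P$. We write it as
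a sum of places, so that $2p + q$ has two \emph{tokens} in $p$ and one in
$q$. A transition $t$ is given by two markings and written
$\pre{t} \to \post{t}$. Their entries are the \emph{arc weights}, and the
places they mark are the \emph{inputs} and \emph{outputs} of $t$. The
transition is \emph{enabled} in $\m$ if $\m \ge \pre{t}$. \emph{Firing} it
then leads to $\m + \Delta(t)$, where $\Delta(t) := \post{t} - \pre{t}$.

A \emph{run} is a sequence of firings, and $\m \reach \m'$ means that some
run leads from $\m$ to $\m'$. We say that $\m$ \emph{covers} $\uu$ if
$\m \reach \m'$ for some $\m' \ge \uu$. Reachability is \emph{additive}: if
$\m \reach \m'$ and $\uu \reach \uu'$, then $\m + \uu \reach \m' + \uu'$.

We write $\m \breach{b} \m'$ if there is a run from $\m$ to $\m'$ whose
markings, including both ends, have norm at most $b$. Such a run can be
guessed one marking at a time. By Savitch's theorem~\cite{Sav70}, the
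relation $\breach{b}$ is therefore decidable in space polynomial in $\log b$
and the size of the net.

\subsection{Workflow nets and soundness}

The graph of a Petri net has an edge to each transition from each of its
inputs, and from each transition to each of its outputs. A \emph{workflow
net} $\pn$ is a Petri net with two distinct places $\ini$ and $\fin$ such
that $\ini$ is never an output, $\fin$ is never an input, and every place and
transition lies on a (not necessarily simple) path from $\ini$ to $\fin$.
It is
\begin{itemize}
\item \emph{$k$-sound} if $k\ini \reach \m$ implies $\m \reach k\fin$;
\item \emph{classically sound} if it is $1$-sound and $\ini$ covers $\pre{t}$
  for every $t \in T$;
\item \emph{generalised sound} if it is $k$-sound for all $k \ge 1$;
\item \emph{structurally sound} if it is $k$-sound for some $k \ge 1$.
\end{itemize}
In the $k$-soundness problem, $k$ is part of the input. For a given workflow
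net we put
\[
  d := |P| \qquad\text{and}\qquad w := 2 + \text{the sum of all arc weights}.
\]
The following hold for all $k, \ell \in \N$.
\begin{itemize}
\item[(W1)] If $\m + \ell\fin \reach (k+\ell)\fin$, then $\m \reach k\fin$.
\item[(W2)] If $\m \reach \zero$, then $\m = \zero$.
\item[(W3)] If $\pn$ is $(k+\ell)$-sound and $\ell\ini \reach \ell\fin$, then
  $\pn$ is $k$-sound.
\end{itemize}
The first holds because $\fin$ is never an input, and the second because
every transition has an output. For the third, $k\ini \reach \m$ gives
$(k+\ell)\ini \reach \m + \ell\fin \reach (k+\ell)\fin$, and (W1) applies.

\section{Classical soundness}\label{sec:classical}

\subsection{EXPSPACE membership}

We recall Rackoff's bound together with its proof. What matters for us is
that it does not depend on the source marking.

\begin{lemma}[\cite{Rac78}]\label{lem:rackoff}
Consider a Petri net with $d$ places and a marking $\uu$. Let $v \ge 2$ be an
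integer that bounds $\norm{\uu}$ and all arc weights. If $\m$ covers $\uu$,
then it does so by a run whose length $L$ satisfies
$v(L+1) \le v^{(d+2)!}$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d = 0$, take the empty run. Let $d \ge 1$ and
$b := v^{(d+1)!}$, and consider a shortest covering run, of length $L$. Its
markings are distinct, so at most $b^d$ of them have norm less than $b$. If
all of them do, then $L + 1 \le b^d$.

Otherwise, after at most $b^d$ steps the run visits a marking $\m'$ with
$\m'[p] \ge b$ for some place $p$. By induction, in the net with $p$ deleted
there is a covering run from $\m'$ of length $L'$ with $v(L'+1) \le b$. Each
step consumes at most $v$ tokens from $p$. So this run can be fired in the
full net, and it leaves at least $v \ge \uu[p]$ tokens in $p$. Hence
$L \le b^d + L'$. In both cases,
$v(L+1) \le vb^d + b \le b^{d+2} = v^{(d+2)!}$.
\end{proof}

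\begin{lemma}\label{lem:bounded}
If a workflow net is $k$-sound and $k\ini \reach \m$, then
$\norm{\m} \le (k+w)^{(d+2)!}$.
\end{lemma}

\begin{proof}
By soundness, $\m$ covers $k\fin$. Lemma~\ref{lem:rackoff} with $v := k + w$
gives a run $\m \reach k\fin + \uu$ of length $L$, where $\uu \ge \zero$ and
$v(L+1) \le v^{(d+2)!}$. By soundness again, $k\fin + \uu \reach k\fin$, so
$\uu = \zero$ by (W1) and (W2). Thus $\m$ reaches $k\fin$ in $L$ steps, and
$\norm{\m} \le k + wL \le v(L+1)$.
\end{proof}

\begin{theorem}\label{thm:class-upper}
The $k$-soundness and classical soundness problems are in EXPSPACE.
\end{theorem}

\begin{proof}
Let $b := (k+w)^{(d+2)!}$. We claim that $\pn$ is $k$-sound iff
\begin{equation}\label{eq:test}
  k\ini \breach{b+w} \m \quad\text{implies}\quad \m \breach{b} k\fin.
\end{equation}
The condition is necessary by Lemma~\ref{lem:bounded}. Suppose that it holds.
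No run from $k\ini$ exceeds norm $b$, since the first marking to do so would
violate~\eqref{eq:test}. Hence \eqref{eq:test} applies to all reachable
markings, and $\pn$ is $k$-sound.

As $b$ has exponentially many bits, we can check~\eqref{eq:test} in
exponential space by enumerating the markings of norm at most $b + w$. For
classical soundness we take $k = 1$, and also check for each $t \in T$ that
$\ini \breach{b} \m$ for some $\m \ge \pre{t}$.
\end{proof}

\subsection{EXPSPACE-hardness}

A \emph{rule} $\alpha \lr \beta$, where $\alpha$ and $\beta$ are incomparable
markings, stands for the \emph{forward} transition $\alpha \to \beta$ and the
\emph{backward} transition $\beta \to \alpha$. A \emph{reversible net}
consists of finitely many rules and of the places that occur in them, among
which are a start place $s$ and an end place $e \ne s$. It \emph{accepts} if
$s \reach e$. It is \emph{clean} if every marking reachable from $s$ that has
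a token in $s$ or in $e$ has no other token.

We first simulate a counter machine by a clean reversible net, and then turn
that net into a workflow net. The simulation is easy if arcs of a doubly
exponential weight $B$ are allowed. Such arcs will be implemented by a clock
that ticks $B$ times.

A \emph{$B$-program} is a reversible net with a set of \emph{control places}
that contains $s$ and $e$. Each of its rules is given either as a
\emph{short} rule $\alpha \lr \beta$ or as a \emph{long} rule
$\alpha \lr \beta + B\delta$. Here $\alpha$ and $\beta$ have exactly one
token each in the control places, and the marking $\delta$ has none.

A \emph{$B$-clock} is a clean reversible net with a distinguished rule, the
\emph{tick}, such that
\begin{itemize}
\item[(C1)] some run from $s$ to $e$ fires the tick $B$ times forward and
  never backward;
\item[(C2)] every run from $s$ to $s$ has count $0$,
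\end{itemize}
where the \emph{count} of a run is its number of forward ticks minus its
number of backward ticks. Extending runs by the run from (C1) or by its
reverse, we obtain:
\begin{itemize}
\item[(C3)] if a run starts in $s$ or $e$ and ends with a token in $s$ or
  $e$, then it ends with no other token. Its count is $B$ if it goes from $s$
  to $e$, is $-B$ if it goes from $e$ to $s$, and is $0$ otherwise.
\end{itemize}

Let $\R$ be a $B$-program. Let $\C$ be a $B$-clock on disjoint places, with
start $s'$, end $e'$ and tick $\sigma \lr \tau$. The reversible net $\R[\C]$
has the start and end places of $\R$. It keeps the short rules of $\R$ and
all rules of $\C$ except the tick. For each long rule
$r = (\alpha \lr \beta + B\delta)$, it has a new place $c_r$ and the three
rules
\begin{equation}\label{eq:call}
  \alpha \lr c_r + s', \qquad
  c_r + \sigma \lr c_r + \tau + \delta, \qquad
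  c_r + e' \lr \beta.
\end{equation}
All long rules share one copy of the clock, and the number $B$ is not needed
to write down $\R[\C]$.

\begin{lemma}\label{lem:subst}
If $\R$ is clean, then $\R[\C]$ is clean, and it accepts iff $\R$ does. If
$\R$ is a $B'$-clock whose tick is short, then $\R[\C]$ is a $B'$-clock with
the same tick.
\end{lemma}

\begin{proof}
Call a marking of $\R[\C]$ \emph{idle} if it marks only places of $\R$ and
has exactly one control token. The marking $s$ is idle, and short rules
preserve idleness. Any other step from an idle marking removes the control
token and starts a \emph{call} of some long rule $r$. It leads from
$\uu + \alpha$ to $\uu + c_r + s'$, or from $\uu + \beta$ to
$\uu + c_r + e'$.

Before the step that restores the control token, only the middle rule
of~\eqref{eq:call} for this $r$ and the rules kept from $\C$ can fire. So the
places of $\C$ follow a run of $\C$, while the places of $\R$ hold
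$\uu + j\delta$, where $j$ is the count so far. The step that restores the
control token consumes $c_r + s'$ or $c_r + e'$. By (C3), it leads to an idle
marking, and the completed call has done one of the following:
\begin{itemize}
\item returned to the marking where it started;
\item moved from $\uu + \alpha$ to $\uu + B\delta + \beta$;
\item moved from $\uu + \beta$ to $(\uu - B\delta) + \alpha$, where
  $\uu - B\delta \ge \zero$.
\end{itemize}
The last two are firings of $r$ in $\R$. Conversely, the run from (C1)
realises every forward firing of $r$ by a call, and reversing the call
realises the backward firing.

Thus runs of $\R[\C]$ from $s$ to an idle marking translate into runs of $\R$
from $s$, and vice versa, with the same final marking and the same short
steps. All other reachable markings lie inside a call, so they mark neither
$s$ nor $e$. Cleanness, acceptance, (C1) and (C2) therefore carry over.
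\end{proof}

\begin{lemma}\label{lem:clock}
In time polynomial in $n$, one can construct a $B$-clock with
$B \ge 2^{2^n}$.
\end{lemma}

\begin{proof}
The single rule $s \lr e$ is a $1$-clock. Given a $B$-clock $\C$, consider
the following $B$-program $\R$ with control places $s, q, h, e$. It counts
with two digits $x, y \in [0..B]$.
\[
\begin{array}{ll}
  \text{start:} & s \lr q + B(\bar x + \bar y),\\
  \text{tick (short):} & q + \bar y \lr q + y,\\
  \text{carry:} & h \lr q + \bar x + By, \qquad h \lr q + x + B\bar y,\\
  \text{end:} & e \lr q + B(x + y).
\end{array}
\]
For $j, \ell \in [0..B]$, let
$\langle j,\ell\rangle := q + jx + (B-j)\bar x + \ell y + (B-\ell)\bar y$.
For $j < B$, let $\langle j\rangle := h + jx + (B-1-j)\bar x$. The start rule
joins $s$ to $\langle 0,0\rangle$. The tick joins $\langle j,\ell\rangle$ to
$\langle j,\ell+1\rangle$. The carry rules join $\langle j\rangle$ to
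$\langle j,B\rangle$ and to $\langle j+1,0\rangle$. The end rule joins
$\langle B,B\rangle$ to $e$. No other step is enabled in any of these
markings. So the graph of markings reachable from $s$ is the path
\[
  s,\ \langle 0,0\rangle, \ldots, \langle 0,B\rangle,\ \langle 0\rangle,\
  \langle 1,0\rangle, \ldots, \langle 1,B\rangle,\ \langle 1\rangle,\
  \ldots,\ \langle B,0\rangle, \ldots, \langle B,B\rangle,\ e.
\]
In particular, $\R$ is clean. Walking from $s$ to $e$ takes $B(B+1)$ ticks,
all forward, and a closed walk crosses each edge equally often in both
directions. Hence $\R$ is a $B(B+1)$-clock, and so is $\R[\C]$ by
Lemma~\ref{lem:subst}. This step adds twelve rules of bounded size.
Performing it $n+1$ times proves the lemma.
\end{proof}

A \emph{counter machine} has finitely many states, including
$q_{\mathrm{in}}$ and $q_{\mathrm{acc}}$, and finitely many counters over
$\N$. An instruction leads from a state $p \ne q_{\mathrm{acc}}$ to a state
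$q$, and increments a counter, decrements a positive counter, or checks that
a counter is zero. The machine is \emph{deterministic} if each configuration
has at most one successor. It \emph{accepts} if $(q_{\mathrm{in}}, \zero)$
leads to $(q_{\mathrm{acc}}, \zero)$. The following standard problem is
EXPSPACE-hard (\cite{FMR68}; see also~\cite{MM82,Esp98}):
\begin{quote}
Given $n$ in unary and a deterministic counter machine whose counters never
exceed $2^{2^n}$ on the run from $(q_{\mathrm{in}}, \zero)$, decide whether
it accepts.
\end{quote}
(Two counters store the two halves of the tape of an exponential-space Turing
machine as numerals, and a third serves to multiply and divide by the base.)

\begin{lemma}\label{lem:machine}
From an instance of this problem one can construct, in polynomial time, a
clean reversible net with at least two rules that accepts iff the machine
does.
\end{lemma}

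\begin{proof}
Take the $B$-clock $\C$ of Lemma~\ref{lem:clock}. We define a $B$-program
$\R$ with two places $z$ and $\bar z$ for each counter $z$. Its control
places are $s$, $e$, the states of the machine, and a separate place $h$ for
each zero test. Its rules are:
\[
\begin{array}{ll}
  \text{start and end:} & s \lr q_{\mathrm{in}} + B\sum_z \bar z, \qquad
                          e \lr q_{\mathrm{acc}} + B\sum_z \bar z,\\
  \text{increment of $z$, from $p$ to $q$:} & p + \bar z \lr q + z,\\
  \text{decrement of $z$, from $p$ to $q$:} & p + z \lr q + \bar z,\\
  \text{zero test of $z$, from $p$ to $q$:} & h \lr p + B\bar z, \qquad
                                              h \lr q + B\bar z.
\end{array}
\]
Encode a configuration $(q, \bm{v})$ with $\norm{\bm{v}} \le B$ by
$q + \sum_z \bigl(\bm{v}[z]\,z + (B - \bm{v}[z])\,\bar z\bigr)$. An encoding
contains $B\bar z$ iff $\bm{v}[z] = 0$. So from an encoding one can only move
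to the marking $s$ (from the initial configuration), to the marking $e$ (from
the accepting one), or to the encoding of a successor or predecessor. A zero
test passes through one intermediate marking, whose only neighbours are the
two encodings concerned. Hence $\R$ is clean. If the machine accepts, then so
does $\R$, because $B \ge 2^{2^n}$.

For the converse we use Post's argument~\cite{Pos47}. If $\R$ accepts, then
forward and backward steps of the machine connect the initial configuration
to the accepting one. The set of configurations that lead to the accepting
one is closed under predecessors. It is also closed under successors, since
the machine is deterministic and the accepting configuration has no
successor. So it contains the initial configuration.

By Lemma~\ref{lem:subst}, the net $\R[\C]$ is as required.
\end{proof}

\begin{theorem}\label{thm:class-hard}
Classical soundness and $1$-soundness are EXPSPACE-hard.
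\end{theorem}

\begin{proof}
Let $\mathcal{S}$ be the net given by Lemma~\ref{lem:machine}. Add places
$\ini$, $\fin$, $g$, and a place $a_r$ for each rule $r$. Put
$\bm{a} := \sum_r a_r$. The net $\pn$ has the transitions
$\ini \to \bm{a} + s$ and $\bm{a} + e \to \fin$ and, for each rule
$r = (\alpha \lr \beta)$ of $\mathcal{S}$,
\[
  a_r + \alpha \lr a_r + \beta, \qquad
  \ini \to g + a_r + \alpha, \qquad
  g + a_r + \beta \to \fin.
\]
As in~\cite{BMO22}, a side branch is used to keep transitions from being
dead; here each rule has its own. The places $g$ and $a_r$ lie on paths from
$\ini$ to $\fin$, each place occurring in $r$ lies on a cycle through $a_r$,
and each transition has an input and an output. So $\pn$ is a workflow net.

In the side branch of $r$, the other places $a_{r'}$ are empty, so neither
another rule nor $\bm{a} + e \to \fin$ can fire. Since $\alpha$ and $\beta$
are incomparable, the markings and steps of this branch are exactly
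\[
  \ini \;\to\; g + a_r + \alpha \;\lr\; g + a_r + \beta \;\to\; \fin.
\]
The main branch visits the markings $\bm{a} + \m$ such that $s \reach \m$ in
$\mathcal{S}$. As $\mathcal{S}$ is clean, this branch can be left only when
$\m = e$, and leaving it yields exactly $\fin$.

If $\mathcal{S}$ does not accept, then $\bm{a} + s$ cannot reach $\fin$, and
$\pn$ is not $1$-sound. If $\mathcal{S}$ accepts, then every such $\m$
satisfies $\m \reach s \reach e$ by reversibility. Then $\pn$ is $1$-sound
and every transition fires in some branch, so $\pn$ is classically sound.
\end{proof}

\section{Bounds on the state equation}\label{sec:equation}

If a run from $k\ini$ to $\m$ fires each transition $t$ exactly $\xx[t]$
times, then
\begin{equation}\label{eq:state}
  \m = k\ini + \sum_{t \in T} \xx[t]\,\Delta(t).
\end{equation}
We view this \emph{state equation} as a homogeneous system of $d$ equations
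in the unknowns $(k, \xx, \m)$. In each equation, the absolute values of the
coefficients sum to at most $w$. By a \emph{solution} we always mean a
solution over $\N$. We show that solutions split into small ones, and that
each solution can be executed with the help of extra tokens.

\subsection{Small solutions}

The next lemma is a weak form of a bound of Pottier~\cite{Pot91}. The proof
is a version of the usual argument, which follows the segment from the origin
to a solution.

\begin{lemma}\label{lem:small}
Let $\bm{A}$ be an integer matrix with $d$ rows, such that the absolute
values in each row sum to at most $w$. Every solution of $\bm{A}\yy = \zero$
is a sum of solutions of norm at most $c := (2w+1)^d$.
\end{lemma}

\begin{proof}
By induction on the sum of the entries, it suffices to split a solution $\yy$
of norm $K > c$ into two nonzero solutions. For $j \in [1..K]$, let
$\yy_j := \lfloor j\yy/K \rfloor$, rounded componentwise. Rounding changes
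each entry by less than $1$, so $\bm{A}\yy_j \in [-w..w]^d$. As $K > c$,
there are $j < j'$ with $\bm{A}\yy_j = \bm{A}\yy_{j'}$. The vector
$\bm{z} := \yy_{j'} - \yy_j$ satisfies $\bm{A}\bm{z} = \zero$ and
$\zero \le \bm{z} \le \yy$. In a coordinate where $\yy$ equals $K$, it equals
$j' - j \in [1..K-1]$. So $\bm{z}$ and $\yy - \bm{z}$ are nonzero solutions.
\end{proof}

From now on, $c$ denotes $(2w+1)^d$. It has polynomially many bits.

\subsection{Borrowing tokens}

As in~\cite{HSV04,BMO22}, we first discard the transitions that can never
fire.

\begin{lemma}\label{lem:trim}
Given a workflow net, one can compute in polynomial time a set
$T' \subseteq T$ such that all runs from all markings $k\ini$ use only $T'$,
and $w^d\,\ini$ covers $\sum_{t \in T'} \pre{t}$.
\end{lemma}

\begin{proof}
Let $P_0 := \{\ini\}$. Let $T_j$ be the set of transitions whose inputs all
lie in $P_j$, and obtain $P_{j+1}$ by adding their outputs to $P_j$. As there
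are $d$ places, $P_d = P_{d-1}$. So runs from $k\ini$ mark only $P_{d-1}$ and
use only $T' := T_{d-1}$.

Suppose that $w^j\,\ini$ covers each place of $P_j$, as it does for $j = 0$.
The marking $\sum_{t \in T_j} \pre{t}$ has at most $w$ tokens, all in $P_j$.
By additivity, $w^{j+1}\,\ini$ covers it, and hence covers each place of
$P_{j+1}$. The step $j = d-1$ of this induction proves the lemma.
\end{proof}

We call the net restricted to $T'$ \emph{trimmed}. We write $T$ for its set
of transitions and keep the values of $d$, $w$ and $c$. Trimming preserves
$k$-soundness and $k$-unsoundness for every $k$. It may destroy the path
condition, but (W1)--(W3) still hold, and we use nothing else. The next lemma
merges arguments from~\cite{HSV04} and~\cite[Section~6]{BMO22}.

\begin{lemma}\label{lem:borrow}
Let $\pn$ be trimmed, let $(k, \xx, \m)$ be a solution of~\eqref{eq:state},
and let $\ell \ge w^d\norm{\xx}$. Suppose that $\pn$ is $(k+\ell)$-sound.
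\begin{itemize}
\item[(a)] If $\pn$ is $\ell$-sound, then $\m \reach k\fin$.
\item[(b)] If $\m = k\fin$, then $\pn$ is $k$-sound.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trim} and additivity, $\ell\ini \reach \uu$ for some
$\uu \ge \sum_t \xx[t]\,\pre{t}$. These tokens suffice to fire each $t$
exactly $\xx[t]$ times, in any order. Hence
\[
  (k+\ell)\ini \reach k\ini + \uu \reach \m + \uu.
\]
In case~(a) we have $\uu \reach \ell\fin$, so $\m + \ell\fin$ is reachable
from $(k+\ell)\ini$. Soundness and (W1) give $\m \reach k\fin$. In case~(b),
soundness and (W1) applied to $k\fin + \uu$ give $\uu \reach \ell\fin$. Thus
$\ell\ini \reach \ell\fin$, and (W3) applies.
\end{proof}

\section{Generalised soundness}\label{sec:generalised}

\subsection{PSPACE membership}

\begin{proposition}\label{prop:gen}
A trimmed net is generalised sound iff $\m \breach{c^2} k\fin$ holds for
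every solution $(k, \xx, \m)$ of~\eqref{eq:state} of norm at most $c$.
\end{proposition}

\begin{proof}
$\Leftarrow$) A run $k\ini \reach \m$ gives a solution $(k, \xx, \m)$. By
Lemma~\ref{lem:small}, it is a sum of solutions $(k_j, \xx_j, \m_j)$ of norm
at most $c$. Adding the runs $\m_j \reach k_j\fin$ gives $\m \reach k\fin$.

$\Rightarrow$) By Lemma~\ref{lem:borrow}(a) with $\ell$ large, every solution
$(k, \xx, \m)$ satisfies $\m \reach k\fin$. In particular, $k = 0$ forces
$\m = \zero$ by (W2). Now split any solution $(k, \xx, \m)$ into solutions
$(k_j, \xx_j, \m_j)$ of norm at most $c$. At most $k$ of them have
$k_j \ne 0$, and the others have $\m_j = \zero$. Hence
\[
  \norm{\m} \le kc \qquad\text{for every solution } (k, \xx, \m).
\]
Each marking on a run from $\m$ to $k\fin$ belongs to a solution with the
same $k$, obtained by adding the transitions fired so far to $\xx$. So if
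$k \le c$, all these markings have norm at most $c^2$.
\end{proof}

\begin{theorem}\label{thm:gen-upper}
The generalised soundness problem belongs to PSPACE.
\end{theorem}

\begin{proof}
Trim the net, enumerate the triples $(k, \xx, \m)$ of norm at most $c$, and
test $\m \breach{c^2} k\fin$ for those that satisfy~\eqref{eq:state}. All
numbers involved have polynomially many bits.
\end{proof}

\subsection{PSPACE-hardness}

A Petri net is \emph{conservative} if each transition produces as many tokens
as it consumes. Deciding $\m \reach \m'$ in such nets is
PSPACE-hard~\cite{JLL77,MW14}. The reduction below is the one
from~\cite{BMO22}, with one more family of transitions that ensures the path
condition.

\begin{theorem}\label{thm:gen-hard}
The generalised soundness problem is PSPACE-hard.
\end{theorem}

\begin{proof}
Consider a conservative net with places $P$, and markings $\m$ and $\m'$. We
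may assume that both markings have the same number $n \ge 1$ of tokens, and
that no transition is $\zero \to \zero$. Add places $\ini$, $\fin$, $r$ and
the transitions
\[
  \ini \to nr, \quad nr \to \m, \quad \m' \to \fin, \quad
  p \to r, \quad (n+1)r \to nr + p \qquad (p \in P).
\]
Each $p \in P$ lies on a cycle through $r$, so the result is a workflow net.
Give weight $n$ to tokens in $\ini$ and $\fin$, and weight $1$ to all others.
Every transition preserves the total weight.

Suppose that $\m \reach \m'$ in the original net, so that $nr \reach \fin$ in
the new one. From any marking reachable from $k\ini$, fire $\ini \to nr$ and
the transitions $p \to r$ as long as possible. By the invariant, this yields
$jn\,r + (k-j)\fin$ for some $j \in [0..k]$, which reaches $k\fin$. So the
new net is generalised sound.

Conversely, generalised soundness gives a run from $\ini$ to $\fin$. By the
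invariant, its inner markings lead from $nr$ to $\m'$ and have exactly $n$
tokens, all in $P \cup \{r\}$. So only $nr \to \m$ can remove tokens from
$r$, and it must fire. After its last firing the marking is $\m$, and $r$ has
to stay empty. Hence the run goes from $\m$ to $\m'$ by original transitions
only.
\end{proof}

\section{Structural soundness}\label{sec:structural}

\subsection{EXPSPACE membership}

\begin{lemma}\label{lem:least}
If $K \ge 1$ is the least number for which a workflow net is $K$-sound, then
$K \le (w^d + 1)c$.
\end{lemma}

\begin{proof}
Trim the net, and suppose that $K > (w^d+1)c$. Consider the system
$k\fin = k\ini + \sum_t \xx[t]\,\Delta(t)$ in the unknowns $(k, \xx)$. A run
from $K\ini$ to $K\fin$ gives a solution with $k = K$. By
Lemma~\ref{lem:small}, there is also a solution $(k, \xx)$ of norm at most
$c$ with $k \ge 1$. Then $\ell := K - k \ge w^d c \ge w^d\norm{\xx}$. By
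Lemma~\ref{lem:borrow}(b) the net is $k$-sound, which contradicts the
minimality of $K$.
\end{proof}

\begin{theorem}\label{thm:struct-upper}
The structural soundness problem belongs to EXPSPACE.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:class-upper} to each $k \in [1..(w^d+1)c]$ in turn.
These numbers have polynomially many bits.
\end{proof}

\subsection{EXPSPACE-hardness}

\begin{theorem}\label{thm:struct-hard}
The structural soundness problem is EXPSPACE-hard.
\end{theorem}

\begin{proof}
Take the net $\pn$ from the proof of Theorem~\ref{thm:class-hard}. Its side
branches give $\ini \reach \fin$. Following~\cite{BMO22}, add the transition
$2\ini \to \fin$. For $k \ge 2$ we now have
$k\ini \to (k-2)\ini + \fin \reach (k-1)\fin$, and the last marking enables no
transition. So the new net is not $k$-sound. From the marking $\ini$, the new
transition can never fire. Hence the new net is structurally sound iff $\pn$
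is $1$-sound.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The set of sound numbers}\label{sec:numbers}

Call $k \ge 1$ a \emph{sound number} of $\pn$ if $\pn$ is $k$-sound. The same
lemmas give the remaining result of~\cite{BMO22}.

\begin{theorem}
The set of sound numbers of a workflow net is either empty or equal to
$\{jp \mid 1 \le j < q\}$ for some $p \ge 1$ and
$q \in \N \cup \{\infty\}$. The number $p$, and $q$ if it is finite, have
polynomially many bits. This description can be computed in exponential
space.
\end{theorem}

\begin{proof}
Trim the net, and let $p$ be the least sound number, if there is one. It is
bounded by Lemma~\ref{lem:least}. By (W3), if $k > p$ is sound, then so is
$k - p$. This gives the form of the set.

To bound $q$, substitute $jp$ for $k$ in~\eqref{eq:state}, with $j$ as the
new unknown. Lemma~\ref{lem:small} applies to this system with the bound
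$c' := (2pw+1)^d$. Suppose that $q > (w^d+1)c'$, and put $\ell := w^d c' p$.
For each solution $(j, \xx, \m)$ of norm at most $c'$, both $\ell$ and
$jp + \ell$ are sound, so $\m \reach jp\,\fin$ by Lemma~\ref{lem:borrow}(a).
By additivity the same holds for all solutions, and thus $q = \infty$.

So $p$ and $q$ are found by running the test of
Theorem~\ref{thm:class-upper} up to these bounds.
\end{proof}

\section{Conclusion}

The upper bounds for classical and generalised soundness both come from a
search among bounded markings, and the two bounds account for the gap in
complexity. In a $k$-sound net, reachable markings are bounded through the
length of covering runs, which is doubly exponential. In a generalised sound
net, they are sums of at most $k$ markings of exponential norm. The clocks of
Lemma~\ref{lem:clock} show how a $1$-sound net can produce doubly
exponentially many tokens and still remove all of them.

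\begin{thebibliography}{99}\small

\bibitem{Aal97}
W.~M.~P. van der Aalst. Verification of workflow nets. In \emph{Proc.\
ICATPN}, 1997.

\bibitem{survey}
W.~M.~P. van der Aalst, K.~M. van Hee, A.~H.~M. ter Hofstede, N.~Sidorova,
H.~M.~W. Verbeek, M.~Voorhoeve, and M.~T. Wynn. Soundness of workflow nets:
classification, decidability, and analysis. \emph{Formal Aspects of
Computing} 23(3), 2011.

\bibitem{BFHMO24}
M.~Blondin, A.~Finkel, P.~Hofman, F.~Mazowiecki, and P.~Offtermatt. Soundness
of reset workflow nets. In \emph{Proc.\ LICS}, 2024. arXiv:2503.04440.

\bibitem{BMO22}
M.~Blondin, F.~Mazowiecki, and P.~Offtermatt. The complexity of soundness in
workflow nets. In \emph{Proc.\ LICS}, 2022. arXiv:2201.05588.

\bibitem{BMO22b}
M.~Blondin, F.~Mazowiecki, and P.~Offtermatt. Verifying generalised and
structural soundness of workflow nets via relaxations. In \emph{Proc.\ CAV},
2022. arXiv:2206.02606.

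\bibitem{BF97}
Z.~Bouziane and A.~Finkel. Cyclic Petri net reachability sets are semi-linear
effectively constructible. In \emph{Proc.\ INFINITY}, 1997.

\bibitem{CLM76}
E.~Cardoza, R.~J. Lipton, and A.~R. Meyer. Exponential space complete
problems for Petri nets and commutative semigroups. In \emph{Proc.\ STOC},
1976.

\bibitem{Esp98}
J.~Esparza. Decidability and complexity of Petri net problems: an
introduction. In \emph{Lectures on Petri Nets I}, LNCS 1491, 1998.

\bibitem{FMR68}
P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg. Counter machines and counter
languages. \emph{Mathematical Systems Theory} 2(3), 1968.

\bibitem{HOSV07}
K.~M. van Hee, O.~Oanea, N.~Sidorova, and M.~Voorhoeve. Verifying generalized
soundness of workflow nets. In \emph{Proc.\ PSI 2006}, 2007.

\bibitem{HSV04}
K.~M. van Hee, N.~Sidorova, and M.~Voorhoeve. Generalised soundness of
workflow nets is decidable. In \emph{Proc.\ ICATPN}, LNCS 3099, 2004.

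\bibitem{JLL77}
N.~D. Jones, L.~H. Landweber, and Y.~E. Lien. Complexity of some problems in
Petri nets. \emph{Theoretical Computer Science} 4(3), 1977.

\bibitem{Lip76}
R.~J. Lipton. The reachability problem requires exponential space. Technical
report, Yale University, 1976.

\bibitem{MM82}
E.~W. Mayr and A.~R. Meyer. The complexity of the word problems for
commutative semigroups and polynomial ideals. \emph{Advances in Mathematics}
46(3), 1982.

\bibitem{MW14}
E.~W. Mayr and J.~Weihmann. A framework for classical Petri net problems:
conservative Petri nets as an application. In \emph{Proc.\ PETRI NETS}, 2014.

\bibitem{Pos47}
E.~L. Post. Recursive unsolvability of a problem of Thue. \emph{Journal of
Symbolic Logic} 12(1), 1947.

\bibitem{Pot91}
L.~Pottier. Minimal solutions of linear Diophantine systems: bounds and
algorithms. In \emph{Proc.\ RTA}, 1991.

\bibitem{Rac78}
C.~Rackoff. The covering and boundedness problems for vector addition
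systems. \emph{Theoretical Computer Science} 6(2), 1978.

\bibitem{Sav70}
W.~J. Savitch. Relationships between nondeterministic and deterministic tape
complexities. \emph{Journal of Computer and System Sciences} 4(2), 1970.

\bibitem{TM05}
F.~L. \c{T}iplea and D.~C. Marinescu. Structural soundness of workflow nets
is decidable. \emph{Information Processing Letters} 96(2), 2005.

\end{thebibliography}

\end{document}
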